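\documentclass[11pt]{article}
\usepackage[margin=1in, centering]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\left\langle#1 ,#2 \right\rangle}

\begin{document}

\title{Reflection in place of spectral positivity, and a short proof of the slice function removal lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kelley and Lyu \cite{KL25} proved that a cylinder intersection of density $2^{-d}$ in $\Omega=X\times Y\times Z$ can be covered by large ``slice'' functions of total density $2^{-\Omega(\sqrt d)}\log|\Omega|$. They deduced an $\Omega(\sqrt{\log N})$ lower bound on the non-deterministic Number-on-Forehead complexity of an explicit function whose randomized complexity is constant.

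We give a short, self-contained proof of both results. The main observation is that reflecting each row of a matrix about its mean preserves the inner products between rows, and turns small entries of a matrix product into large ones. A single Cauchy--Schwarz inequality then does the work of the spectral positivity argument, and it needs no minimum-degree hypothesis. The proof also does without flat norms, linear programming duality and randomized rounding.
\end{abstract}

\section{Introduction}

The work of Kelley and Meka \cite{KM23} on sets without $3$-term progressions introduced two tools, known as \emph{sifting} and \emph{spectral positivity}. Kelley, Lovett and Meka \cite{KLM24} carried both over to bipartite graphs, and used them to separate randomized from non-deterministic communication in the $3$-party Number-on-Forehead (NOF) model. The graph versions were developed further in \cite{AFKLM24,FHHK24}. Kelley and Lyu \cite{KL25} then made sifting more efficient. This raised the NOF lower bound from $\Omega(\log^{1/3}N)$ to $\Omega(\log^{1/2}N)$, and led them to a structural theorem about cylinder intersections which explains the bound.

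We prove their theorem, with the same parameters, by a simpler argument. It uses only the inequalities of H\"older and Jensen and the inequality of arithmetic and geometric means.

\paragraph{Cylinder Intersections and Slices.}
Let $X,Y,Z$ be non-empty finite sets and let $\Omega=X\times Y\times Z$. We identify sets with their indicator functions, and logarithms are to base $2$.

\begin{definition}
A \emph{cylinder intersection} is a product $f(x,y)g(x,z)h(y,z)$ of three $\{0,1\}$-valued functions. A \emph{slice function}, or \emph{slice}, is a product of two $\{0,1\}$-valued functions, one depending on a single coordinate and the other on the remaining two.
\end{definition}

\begin{theorem}[Slice Function Removal Lemma; {\cite[Theorem 1.2]{KL25}}]\label{thm:removal}
Let $d\ge1$ and $t=\lfloor\sqrt d/8\rfloor$. For every cylinder intersection $F$ on $\Omega$ with $\E[F]\le2^{-d}$ there are slices $s_1,\dots,s_R$ such that $F\le F':=\sum_{i=1}^R s_i$ pointwise, and
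\begin{itemize}
\item $\E[F']\le 2^{-t}\log|\Omega|$,
\item $\E[s_i]\ge2^{-d}$ for each $i$, so that $R\le2^d\log|\Omega|$.
\end{itemize}
\end{theorem}

We also recover the fractional version \cite[Theorem 4.1]{KL25}, in which the factor $\log|\Omega|$ is absent.

\paragraph{Randomized versus Non-deterministic NOF Complexity.}
The application to communication complexity follows as well. We include a full proof, with the required property of the hard function.

\begin{theorem}[{\cite[Theorem 1.3]{KL25}}]\label{thm:nof}
Fix an integer $n\ge6$. For a prime power $q$, put $N=q^n$ and
\[
D=\{(x,y,z)\in(\F_q^n)^3:\ip xy=\ip xz=\ip yz\}.
\]
Membership in $D$ has a public-coin NOF protocol of cost $O(1)$, while every deterministic or non-deterministic NOF protocol for it has cost $\Omega(\sqrt{\log N})$.
\end{theorem}

\paragraph{What Is Simpler.}
We keep the outer plan of \cite{KL25}, which builds on \cite{KLM24}. Given a distribution on $F$ that does not concentrate on any large slice, one passes to an extremal cube, makes the two-dimensional marginals bounded, and counts the triangles that they span. Within this plan we make four changes. The first two are the substantial ones.
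\begin{enumerate}
\item \emph{No spectral positivity.} Lemmas 3.3 and 3.4 of \cite{KL25} combine a moment inequality quoted from \cite{KM23} with a change of exponent and a stochastic domination argument. We replace them by the identity $b^*\circ b^*=b\circ b$, where $b^*$ is $b$ with each row reflected about its mean (Lemma~\ref{lem:reflect}).
\item \emph{No minimum degrees.} Our counting lemma (Theorem~\ref{thm:count}) allows rows of arbitrarily small mean. So we do not have to prove a minimum-degree bound, restore it after truncation by deleting vertices, and check spreadness again on the smaller cube. One conditioning step suffices.
\item \emph{No flat norms.} The comparisons with operator norms in \cite[Section 2]{KL25} are replaced by sorting one vector (Lemma~\ref{lem:sift}).
\item \emph{No duality or rounding.} The cover is chosen greedily.
\end{enumerate}
Our counting lemma gives only a lower bound, whereas \cite[Theorem 3.5]{KL25} is a two-sided estimate. The lower bound is all that Theorems~\ref{thm:removal} and~\ref{thm:nof} require.

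\paragraph{Related Work and Sources of Ideas.}
Decomposing a pair of graphs into sparse and regular pieces offers another route to covers by slices, since each piece can be charged to its sparsest side. Such decompositions were introduced in \cite{AFKLM24} and applied to cylinder intersections in \cite{WWY26}. Cui, Liu and Woodruff \cite{CLW26} recently obtained an efficient one by means of a dyadic form of sifting. That route involves a recursive construction, and it still calls on the product theorem of \cite{KLM24}, with its spectral positivity and minimum-degree conditions.

The potential function used to select our cube, and the trade-off between size and density in Lemma~\ref{lem:sift}, are due to Kelley and Lyu. The Cauchy--Schwarz step in Lemma~\ref{lem:reflect} is the decoupling inequality of \cite{KLM24}. The reflection is the familiar ``inversion about the average'' of \cite{Gro96}; we do not know of an earlier use of it in this setting. Inequality~\eqref{eq:path} is the inequality for paths of length three of \cite{AWM60}, and the analysis of the greedy cover is the standard one \cite{Chv79}. All of these are proved below.

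\section{Preliminaries}

Expectations are uniform over the domain unless a distribution is indicated. Thus $\E[S]$ is the density of a set $S$, and $\|v\|_m=\E[|v|^m]^{1/m}$. A \emph{rectangle} is a product of two sets and a \emph{cube} is a product of three. Every cube in $\Omega$ is a slice.

For matrices $a:X\times Y\to\R$ and $b:Z\times Y\to\R$ we write
\[
\bar a(x)=\E_y[a(x,y)],\qquad
(a\circ b)(x,z)=\E_y[a(x,y)b(z,y)],\qquad
(\bar a\otimes\bar b)(x,z)=\bar a(x)\bar b(z).
\]
For even $m$, the quantity $\|a\circ a\|_m$ is the square of the $U(2,m)$ grid norm of $a$.

A \emph{density function} on $X\times Y\times Z$ is a function $p\ge0$ with $\E[p]=1$. Its \emph{faces} are
\[
a(x,y)=\E_z[p(x,y,z)],\qquad b(z,y)=\E_x[p(x,y,z)],\qquad c(x,z)=\E_y[p(x,y,z)].
\]
Note that $c$ is the density function of a distribution on $X\times Z$, whose marginals have density functions $\bar a$ and $\bar b$.

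\section{Spread Matrices and Triangle Counting}

In this section $k$ is a positive multiple of $32$, and
\[
m=k/2,\qquad \theta=1-1/k,\qquad \gamma=2^{1/16}.
\]
In particular, $m$ is even and $\gamma^m\ge2$.

\subsection{Proof Overview}

\paragraph*{Review of \cite{KLM24,KL25}.}
To find triangles among three faces $a,b,c$, one has to show that $a\circ b$ is rarely small. Sifting gives upper bounds on $\|a\circ a\|_m$ and $\|b\circ b\|_m$. By Cauchy--Schwarz these imply that $a\circ b$ is rarely \emph{large}, which is the wrong direction. The earlier proofs therefore pass to the centered matrices $a-\bar a$ and $b-\bar b$. Bounding their grid norms is the task of spectral positivity, and this is where minimum degrees enter.

\paragraph*{Our simplification.}
Instead of centering $b$, we replace it by $2\bar b-b$. This leaves $b\circ b$ exactly as it was, so no new norm has to be bounded. It turns $a\circ b$ into $2\,\bar a\otimes\bar b-a\circ b$, so the easy upper bound becomes the lower bound that we want. The main term $\bar a\otimes\bar b$ then needs to be large only on average over $c$, and this is automatic for the faces of a density function.

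\subsection{Spread Matrices Have Small Grid Norm}

\begin{definition}
A matrix $a:X\times Y\to[0,\gamma^k]$ is \emph{$k$-spread} if $\E[a\cdot Q]\le\gamma\,\E[Q]^{\theta}$ for every rectangle $Q\subseteq X\times Y$.
\end{definition}

\begin{lemma}[Sifting]\label{lem:sift}
If $a$ is $k$-spread, then $\|a\circ a\|_m\le\gamma^5$.
\end{lemma}

\begin{proof}
Given $u:Y\to[0,1]$, let $v(x)=\E_y[a(x,y)u(y)]$. We claim that
\begin{equation}\label{eq:operator}
\|v\|_m\le\gamma^2\,\E[u]^\theta.
\end{equation}
The function $u$ is the average of the sets $\{y:u(y)>\tau\}$ over $\tau\in[0,1]$. So spreadness and the concavity of $r\mapsto r^\theta$ give $\E[v\cdot S]\le\gamma\,\E[S]^\theta\,\E[u]^\theta$ for all $S\subseteq X$. Taking $S$ to be the positions of the $i$ largest entries of $v$, we see that the $i$-th largest entry is at most $\gamma\,\E[u]^\theta(|X|/i)^{1/k}$. As $m/k=1/2$,
\[
\E[v^m]\le\big(\gamma\,\E[u]^\theta\big)^m\cdot\frac1{|X|}\sum_{i=1}^{|X|}\Big(\frac{|X|}{i}\Big)^{1/2}\le2\big(\gamma\,\E[u]^\theta\big)^m,
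\]
which proves \eqref{eq:operator}.

The choice $u=1$ gives $\|\bar a\|_m\le\gamma^2$. The choice $u=\gamma^{-k}a(x',\cdot)$ gives
\[
\|(a\circ a)(\cdot,x')\|_m\le\gamma^{k+2}\big(\gamma^{-k}\bar a(x')\big)^\theta=\gamma^3\,\bar a(x')^\theta .
\]
Taking the $m$-norm over $x'$ and using concavity again, we get $\|a\circ a\|_m\le\gamma^3\|\bar a\|_m^\theta\le\gamma^5$.
\end{proof}

\subsection{Reflection and the Counting Lemma}

\begin{lemma}[Reflection]\label{lem:reflect}
For all $a:X\times Y\to\R$ and $b:Z\times Y\to\R$,
\[
\|2\,\bar a\otimes\bar b-a\circ b\|_m^2\le\|a\circ a\|_m\,\|b\circ b\|_m .
\]
\end{lemma}

\begin{proof}
Let $b^*(z,y)=2\bar b(z)-b(z,y)$. Expanding the products gives
\[
a\circ b^*=2\,\bar a\otimes\bar b-a\circ b,\qquad
b^*\circ b^*=(4-2-2)\,\bar b\otimes\bar b+b\circ b=b\circ b .
\]
On $Y^m$, define $\phi(y_1,\dots,y_m)=\E_x\prod_j a(x,y_j)$ and $\psi(y_1,\dots,y_m)=\E_z\prod_j b^*(z,y_j)$. Since $m$ is even,
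\[
\E[\phi\psi]=\|a\circ b^*\|_m^m,\qquad
\E[\phi^2]=\|a\circ a\|_m^m,\qquad
\E[\psi^2]=\|b^*\circ b^*\|_m^m .
\]
The lemma is therefore the inequality $\E[\phi\psi]^2\le\E[\phi^2]\,\E[\psi^2]$.
\end{proof}

\begin{theorem}[Counting Lemma]\label{thm:count}
If the faces $a,b,c$ of a density function are $k$-spread, then
\[
\E_{x,y,z}[a(x,y)\,b(z,y)\,c(x,z)]\ge\tfrac12 .
\]
\end{theorem}

\begin{proof}
Draw $(x,z)$ from the distribution with density function $c$. Then $\bar a(x)$ and $\bar b(z)$ are positive. Each of their reciprocals has mean at most $1$, because $\bar a$ and $\bar b$ are the marginal density functions. The AM--GM inequality gives $\alpha\beta\ge3-1/\alpha-1/\beta$ for $\alpha,\beta>0$, and hence
\begin{equation}\label{eq:path}
\E[c\cdot(\bar a\otimes\bar b)]\ge3-1-1=1 .
\end{equation}
Let $m^\star=m/(m-1)$. From $\E[c]=1$ and $0\le c\le\gamma^{2m}$ we get $\|c\|_{m^\star}\le\|c\|_\infty^{1/m}\le\gamma^2$. By H\"older's inequality and Lemmas~\ref{lem:reflect} and~\ref{lem:sift},
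\[
\E[c\cdot(a\circ b)]\ \ge\ 2\,\E[c\cdot(\bar a\otimes\bar b)]-\|c\|_{m^\star}\|2\,\bar a\otimes\bar b-a\circ b\|_m\ \ge\ 2-\gamma^7\ >\ \tfrac12 .\qedhere
\]
\end{proof}

\section{Proof of the Removal Lemma}

It is enough to find one useful slice at a time.

\begin{prop}\label{prop:one}
Let $F$, $d$ and $t$ be as in Theorem~\ref{thm:removal}. For every probability distribution $\mu$ supported on $F$, there is a slice $s$ with $\E[s]\ge2^{-d}$ and $\mu(s)\ge2^t\,\E[s]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Assume $F\ne\emptyset$, and set $U_0=F$. While $U_{i-1}$ is non-empty, apply Proposition~\ref{prop:one} to the uniform distribution on $U_{i-1}$, call the resulting slice $s_i$, and set $U_i=U_{i-1}\setminus s_i$. Each step removes a point, so the process ends with a cover $s_1,\dots,s_R$ of $F$ by slices of density at least $2^{-d}$. Moreover,
\[
2^t\sum_{i=1}^R\E[s_i]\le\sum_{i=1}^R\frac{|U_{i-1}|-|U_i|}{|U_{i-1}|}\le\sum_{j=1}^{|F|}\frac1j\le1+\log|F|\le\log|\Omega| ,
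\]
where the last step uses $|F|\le|\Omega|/2$.
\end{proof}

\paragraph*{Fractional covers.}
By the minimax theorem, Proposition~\ref{prop:one} also gives a distribution $\pi$ on the slices of density at least $2^{-d}$ such that $\sum_s\pi(s)s(w)/\E[s]\ge2^t$ for all $w\in F$. The weights $\lambda_s=2^{-t}\pi(s)/\E[s]$ then satisfy $F\le\sum_s\lambda_s s$ and $\sum_s\lambda_s\E[s]=2^{-t}$. This is \cite[Theorem 4.1]{KL25}. We do not use it below.

\subsection{Proof of Proposition~\ref{prop:one}}

For $t=0$, take $s=\Omega$. For $t\ge1$, set
\[
K=2^t,\qquad k=32t,\qquad \rho=K^{-k}=2^{-32t^2},
\]
and keep the notation $\theta=1-1/k$ and $\gamma=2^{1/16}$. Then $\gamma^k=K^2$ and $\rho^2\ge2^{-d}$. If the proposition fails, then
\begin{equation}\label{eq:evasive}
\mu(s)\le K\,\E[s]\qquad\text{for every slice $s$ with }\E[s]\ge\rho^2 .
\end{equation}
We will deduce that $\E[F]>\rho^2$, which is a contradiction.

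\paragraph*{Choosing a cube.}
Among the cubes of density at least $\rho^2$, let $C=X'\times Y'\times Z'$ maximize $\mu(C)/\E[C]^\theta$. Comparing with $\Omega$ and using \eqref{eq:evasive}, we have $\E[C]^\theta\le\mu(C)\le K\,\E[C]$. Hence
\[
\mu(C)\ge\E[C]\ge\rho .
\]
Let $\nu$ be $\mu$ conditioned on $C$, and write $\delta(S)=|S|/|C|$ for $S\subseteq C$. A cube $C'\subseteq C$ with $\delta(C')\ge\rho$ has density at least $\rho^2$ in $\Omega$. So the maximality of $C$ gives
\begin{equation}\label{eq:max}
\nu(C')\le\delta(C')^\theta\qquad\text{for every cube $C'\subseteq C$ with }\delta(C')\ge\rho .
\end{equation}

\paragraph*{Discarding heavy lines.}
A \emph{line} is a subset of $C$ obtained by fixing two coordinates, such as $\{x\}\times\{y\}\times Z'$. Call a line $\ell$ \emph{heavy} if $\nu(\ell)>K\delta(\ell)$. The union $s$ of the heavy lines in one direction is a slice. If it is non-empty, then
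\[
\mu(s)=\mu(C)\nu(s)>\E[C]\cdot K\delta(s)=K\,\E[s],
\]
so $\E[s]<\rho^2$ by \eqref{eq:evasive}. View $s$ as a rectangle and add rows or columns to it one at a time. Each addition at most doubles its size, so $s$ lies in a slice whose density is between $\rho^2$ and $2\rho^2$. Now \eqref{eq:evasive} gives $\mu(s)\le2K\rho^2$, and so $\nu(s)\le2K\rho$.

Thus the heavy lines in all three directions have $\nu$-measure at most $6K\rho\le6\cdot2^{-31}<1-1/\gamma$. Let $\nu'$ be $\nu$ conditioned on avoiding all of them. Then $\nu'\le\gamma\nu$ pointwise, and $\nu'(\ell)\le\gamma K\delta(\ell)$ for \emph{every} line $\ell$.

\paragraph*{Checking spreadness.}
Let $a,b,c$ be the faces of the density function $|C|\,\nu'$ on $C$. Each entry of a face equals $\nu'(\ell)/\delta(\ell)$ for some line $\ell$, so it is at most $\gamma K\le\gamma^k$. Let $Q$ be a rectangle of density $\sigma$ in $X'\times Y'$.
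\begin{itemize}
\item If $\sigma\ge\rho$, then $\E[a\cdot Q]=\nu'(Q\times Z')\le\gamma\sigma^\theta$ by \eqref{eq:max}.
\item If $\sigma<\rho$, then $K\le\sigma^{-1/k}$, and so $\E[a\cdot Q]\le\gamma K\sigma\le\gamma\sigma^\theta$.
\end{itemize}
Therefore $a$ is $k$-spread. By symmetry, so are $b$ and $c$.

\paragraph*{Counting points of $F$.}
Write $F=f(x,y)g(x,z)h(y,z)$. Since $\nu'$ is supported on $F$, the faces $a,b,c$ vanish wherever $f,h,g$ do, respectively. Their entries are at most $K^2$, so $abc\le K^6F$ on $C$. Theorem~\ref{thm:count}, applied on $C$, yields
\[
\E[F]\ge\E[C]\cdot\frac1{2K^6}\ge\rho\cdot2^{-6t-1}>\rho^2 .
\]
This contradiction proves the proposition. \qed

\section{The Number-on-Forehead Separation}

Let $D$, $q$ and $N$ be as in Theorem~\ref{thm:nof}. We need to know that $D$ meets each slice in about the expected number of points. The pseudorandomness of $D$ was established in \cite{KLM24}; the following form of it has a short Fourier proof.

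\begin{lemma}\label{lem:D}
Every slice $s$ on $(\F_q^n)^3$ satisfies $\big|q^2\,\E[D\cdot s]-\E[s]\big|\le1/q$.
\end{lemma}

\begin{proof}
As $D$ is symmetric, we may assume $s=u(x,y)v(z)$. Let $\chi$ be a non-trivial additive character of $\F_q$, and put $\hat v(\xi)=\E_z[v(z)\chi(\ip\xi z)]$. We have
\[
q^2D(x,y,z)=\sum_{\alpha,\beta\in\F_q}\chi\big(-(\alpha+\beta)\ip xy\big)\,\chi\big(\ip{\alpha x+\beta y}{z}\big).
\]
Multiply by $s$ and average. The term $\alpha=\beta=0$ contributes $\E[s]$. In every other term $\alpha x+\beta y$ is uniformly distributed. By Parseval's identity, such a term contributes at most $\E_\xi|\hat v(\xi)|\le(\E_\xi|\hat v(\xi)|^2)^{1/2}\le N^{-1/2}$ in absolute value. Finally, $q^2N^{-1/2}\le1/q$ because $n\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nof}]
For the upper bound, the players share a random function $H:\F_q\to\{0,1\}^2$. Each announces the value of $H$ at the inner product that they can see, and they accept if the three values agree. This uses six bits and errs with probability at most $1/4$.

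For the lower bound, Lemma~\ref{lem:D} with $s=1$ gives $\frac12\le q^2\,\E[D]\le\frac32$, and in particular $\E[D]\le1/q$. The lemma then also gives
\[
|D\cap s|\le4\,\E[s]\,|D|\qquad\text{for every slice $s$ with }\E[s]\ge1/q .
\]
Let $F\subseteq D$ be a non-empty cylinder intersection. Apply Proposition~\ref{prop:one} to the uniform distribution on $F$, with $d=\log q$ and $t=\lfloor\sqrt{\log q}/8\rfloor$. We obtain a slice $s$ of density at least $1/q$ with
\[
2^t\,\E[s]\,|F|\le|F\cap s|\le|D\cap s|\le4\,\E[s]\,|D| .
\]
Hence $|F|\le2^{2-t}|D|$. A deterministic or non-deterministic protocol of cost $B$ expresses $D$ as a union of at most $2^B$ cylinder intersections, one for each accepting transcript \cite{KN97}. So $B\ge t-2$, which is $\Omega(\sqrt{\log N})$ since $\log q=(\log N)/n$.
\end{proof}

\end{document}
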